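\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,url,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}_\nu}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\la}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}

\begin{document}

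\title{A Short Proof of the Subgroup Theorem for Zeros of Elliptic Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary, Bleaney, and Yazdani showed that the zeros of an elliptic net with a unique rank of apparition form a subgroup. We prove this in about half a page, under weaker hypotheses, from a single specialization of the net recurrence. We also give complete proofs of their two applications, which extend to nets Ayad's theorem on valuations of division polynomials and Ward's symmetry theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ and an elliptic curve $E/K$ with equation $f(x,y)=0$, where
\[
f(x,y)=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6 .
\]
The division polynomials $\psi_n$ and their companions $\phi_n$ describe the multiples of an affine point $P$ through $x(nP)=\phi_n(P)/\psi_n(P)^2$. In particular, the integers $n$ with $\psi_n(P)=0$ form a subgroup of $\ZZ$. Our subject is how to deduce such a statement, in any rank, from a recurrence alone. This is useful after reduction modulo a prime, when the curve may become singular.

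When $K$ carries a discrete valuation $\nu$, we write $\OO$ for the valuation ring and $\pp$ for its maximal ideal, and we put $\nu(0)=+\infty$. The basic result on reduction of division polynomials is \cite[Theorem A]{Ayad}.

\begin{thm}[\textbf{Ayad}]\label{ayad}
Suppose that all $a_i$ lie in $\OO$, and that $P\in E(K)$ does not reduce to $\infty$. Each of the following holds exactly when $P$ has singular reduction: $\psi_2(P),\psi_3(P)\in\pp$; $\psi_n(P)\in\pp$ for all $n\ge2$; $\psi_n(P),\psi_{n+1}(P)\in\pp$ for some $n\geq 2$; $\psi_n(P),\phi_n(P)\in\pp$ for some $n\geq 2$.
\end{thm}

Ward \cite{Ward} studied the sequences that obey the same recurrence as $(\psi_n)$, and Stange \cite{Stange} introduced their analogues in higher rank. She takes the group $A$ below to be free of finite rank. We have no need of that restriction.

\begin{defn}
An \emph{elliptic net} is a map $W$ from an Abelian group $A$ to an integral domain such that $W(\zero)=0$ and, for all $\p,\q,\rr,\s\in A$,
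\begin{multline}\label{net}
W(\p+\q+\s)W(\p-\q)W(\rr+\s)W(\rr)\\
+W(\q+\rr+\s)W(\q-\rr)W(\p+\s)W(\p)\\
+W(\rr+\p+\s)W(\rr-\p)W(\q+\s)W(\q)=0 .
\end{multline}
We denote its zero set $W^{-1}(0)$ by $\Lambda$.
\end{defn}

The main examples come from Stange's \emph{net polynomials} $\Psi_\vv$, indexed by $\vv\in\ZZ^r$. With their companions $\Phi_\vv$ they satisfy
\[
x(v_1P_1+\dots+v_rP_r)=\Phi_\vv(\PP)/\Psi_\vv(\PP)^2,\qquad \PP=(P_1,\dots,P_r).
\]
Section \ref{review} lists the properties that we use. Akbary, Bleaney, and Yazdani \cite[Theorem 1.5]{ABY} extended Ayad's theorem to this setting. Here $\ee_1,\dots,\ee_r$ is the standard basis of $\ZZ^r$.

\begin{thm}[\textbf{Akbary--Bleaney--Yazdani}]\label{valuation}
Suppose that all $a_i$ lie in $\OO$. Take $\PP\in E(K)^r$ such that none of the points $P_i$ and $P_i\pm P_j$ $(i\ne j)$ reduces to $\infty$ modulo $\pp$. These five conditions are equivalent.
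\begin{enumerate}[(a)]
\item $\Psi_{2\ee_i}(\PP),\Psi_{3\ee_i}(\PP)\in\pp$ for some $i$.
\item For some $i$, we have $\Psi_{n\ee_i}(\PP)\in\pp$ for all $n\ge2$.
\item $\Psi_{\vv}(\PP),\Psi_{\vv+\ee_i}(\PP)\in\pp$ for some $\vv\in\ZZ^r$ and some $i$.
\item $\Psi_{\vv}(\PP),\Phi_{\vv}(\PP)\in\pp$ for some $\vv\in\ZZ^r$.
\item Some $P_i$ has singular reduction modulo $\pp$.
\end{enumerate}
\end{thm}

They derive this from their main result \cite[Theorem 1.9]{ABY}, which concerns abstract nets. Its hypothesis is what they call a \emph{unique rank of apparition}.

\begin{thm}[\textbf{Akbary--Bleaney--Yazdani}]\label{main}
Let $A$ be free with basis $\bb_1,\dots,\bb_r$, and let $W:A\to K$ be an elliptic net. Suppose that there are integers $\rho_1,\dots,\rho_r>1$ with
\[
W(n\bb_i)=0\iff\rho_i\mid n\qquad(n\in\ZZ,\ 1\le i\le r).
\]
Then the zeros of $W$ form a subgroup of $A$ of rank $r$.
\end{thm}

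The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The same proof yields the following more general statement.

\begin{thm}\label{general}
Let $W$ be an elliptic net on an Abelian group $A$ that is the sum of subgroups $B_1,\dots,B_r$. If $\Lambda\cap B_i$ is a proper subgroup of $B_i$ for every $i$, then $\Lambda$ is a subgroup of $A$.
\end{thm}

\noindent Both theorems are proved in Section \ref{zeros}, which uses nothing but the definition of a net.

The proof in \cite[Section 3]{ABY} shows by induction on the rank that $\Lambda$ is closed under subtraction. It uses eight specializations of \eqref{net} and nested arguments by contradiction, and it treats $\rho_i=2$ separately. We show instead that $\Lambda$ equals its own stabilizer under translation, which is automatically a group. Stabilizers of sets are a familiar tool in additive combinatorics. Our one specialization of \eqref{net} already occurs, for particular zeros, in the proofs of \cite[Lemmas 3.1 and 3.3]{ABY}, and the first of those lemmas says that $\rho_i\bb_i$ lies in the stabilizer. The new step is Lemma \ref{sum}. It passes from two subgroups to their sum by writing $2(\uu+\vv)$ in three ways, with no further appeal to the recurrence.

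The only other approach known to us is geometric. Suppose that $W$ is \emph{non-degenerate}, meaning that it is non-zero at all $\bb_i$, $2\bb_i$ and $\bb_i\pm\bb_j$ $(i\neq j)$, and at $3\bb_1$ if $r=1$. Stange's classification then attaches to $W$ a Weierstrass cubic with $r$ non-singular points, and $\Lambda$ is the group of relations among them \cite[Corollary 5.2 and Section 7]{Stange}. Au-Yeung \cite[Section 3]{AY} uses this description to study common zeros of $\Psi_\vv$ and $\Phi_\vv$ in rank two. The classification is a substantial theorem, and it does not reach the cases of Theorem \ref{main} in which some $\rho_i=2$ or some $\bb_i\pm\bb_j$ is a zero.

Once $\Lambda$ is known to be a group, one can ask how the values of $W$ change under translation by it. For an elliptic divisibility sequence $(W_n)$ taken modulo a prime with rank of apparition $\rho\ge4$, Ward \cite[Theorem 9.2]{Ward} found constants $a,b$ such that $W_{m\rho+n}=a^{m^2}b^{mn}W_n$. The version for nets is \cite[Theorem 1.12]{ABY}.

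\begin{thm}[\textbf{Akbary--Bleaney--Yazdani}]\label{symmetry}
Let $W:A\to K$ be an elliptic net whose zero set $\Lambda$ is a subgroup of index at least $4$, possibly infinite. There are functions $\xi:\Lambda\to K^\times$ and $\chi:\Lambda\times A\to K^\times$ with
\begin{equation}\label{shift}
W(\la+\vv)=\xi(\la)\chi(\la,\vv)W(\vv)\qquad(\la\in\Lambda,\ \vv\in A)
\end{equation}
such that, for all $\la,\bmu\in\Lambda$,
\begin{enumerate}[(i)]
\item $\chi$ is a homomorphism in each variable,
\item $\chi(\la,\bmu)=\chi(\bmu,\la)$,
\item $\xi(\la+\bmu)=\xi(\la)\xi(\bmu)\chi(\la,\bmu)$,
\item $\xi(-\la)=\xi(\la)$,
\item $\xi(\la)^2=\chi(\la,\la)$.
\end{enumerate}
In terms of $\delta(\la,\p)=W(\la+\p)/W(\p)$, they are given by
\[
\chi(\la,\vv)=\frac{\delta(\la,\p+\vv)}{\delta(\la,\p)},\qquad
\xi(\la)=\frac{\delta(\la,\p)}{\chi(\la,\p)}\qquad(\p,\ \p+\vv\notin\Lambda).
\]
\end{thm}

For non-degenerate nets attached to elliptic curves, Dewaghe \cite{Dewaghe} obtains a symmetry formula in Ward's form by showing that suitable quotients are geometric progressions.

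So that both applications can be read here in full, we prove Theorem \ref{symmetry} in Section \ref{secsym} and Theorem \ref{valuation} in Section \ref{secval}. The first proof is a condensed form of the one in \cite[Section 4]{ABY}. The second follows \cite[Section 5]{ABY} in applying the subgroup theorem to the reduced net, but it assumes neither Ayad's theorem nor Ward's criterion for a unique rank of apparition.

\section{Review of Elliptic Nets and Net Polynomials}\label{review}

The facts in this section are needed only for the two applications.

Every elliptic net is odd \cite[Proposition 2.1]{Stange}. Indeed, \eqref{net} at $(\p,\q,\rr,\s)=(\pm\vv,\pm\vv,\zero,\zero)$, with equal signs, reads $W(\pm\vv)^3\bigl(W(\vv)+W(-\vv)\bigr)=0$, and these two equations force $W(-\vv)=-W(\vv)$. Composing a net with a homomorphism of integral domains gives another net.

The division polynomials have coefficients in $\ZZ[a_1,a_2,a_3,a_4,a_6]$, and so do the quotients $\psi_{2n}/\psi_2$. They satisfy
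\begin{equation}\label{odd}
\psi_{2n+1}=\psi_{n+2}\psi_n^3-\psi_{n-1}\psi_{n+1}^3\qquad(n\ge2);
\end{equation}
see \cite[Exercise 3.7]{Silverman}. Write $f_x,f_y$ for the partial derivatives of $f$, and put $g=6x^2+(a_1^2+4a_2)x+2a_4+a_1a_3$. Modulo $f$, the usual initial values can be written as
\begin{equation}\label{initial}
\psi_1=1,\quad \psi_2=f_y,\quad \psi_3=(3x+a_2)f_y^2+a_1f_xf_y-f_x^2,\quad \psi_4=\psi_2\,(g\psi_3-\psi_2^4).
\end{equation}

From the construction of the net polynomials we take the following.

\begin{thm}[\textbf{Stange}]\label{stange}
Regard the coefficients of $f$ as indeterminates. The map $\vv\mapsto\Psi_\vv$ is an elliptic net on $\ZZ^r$ with values in
\[
\ZZ[a_1,a_2,a_3,a_4,a_6][x_i,y_i]_{1\le i\le r}\bigl[(x_i-x_j)^{-1}\bigr]_{i<j}\big/\langle f(x_i,y_i)\rangle_{1\le i\le r}.
\]
For each $i$ we have $\Psi_{n\ee_i}=\psi_n(x_i,y_i)$ and
\begin{equation}\label{Phi}
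\Phi_\vv=x_i\Psi_\vv^2-\Psi_{\vv+\ee_i}\Psi_{\vv-\ee_i}.
\end{equation}
\end{thm}

\begin{proof}
This is contained in \cite[Sections 3 and 4]{Stange}. Formula \eqref{Phi} is Lemma 4.2 there, applied to $\vv$ and $\ee_i$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{zeros}

Let $W$ be any elliptic net on $A$, and put
\[
S=A\setminus\Lambda,\qquad H=\{\hh\in A: S+\hh=S\}.
\]
Then $H$ is a subgroup of $A$, and translation by its elements preserves both $S$ and $\Lambda$. Since $\zero\in\Lambda$, we have $H\subseteq\Lambda$. Our aim is the reverse inclusion.

\begin{lem}\label{midpoint}
If $\la\in\Lambda$ and $2\la$ is a sum of two elements of $S$, then $\la\in H$.
\end{lem}

\begin{proof}
Write the two elements as $\la+\q$ and $\la-\q$, and let $\rr\in S$. For $\p=\la$ and $\s=\zero$ the middle term of \eqref{net} vanishes, which leaves
\[
W(\la+\q)W(\la-\q)W(\rr)^2=-W(\rr+\la)W(\rr-\la)W(\q)^2 .
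\]
The left side is non-zero, so $\rr+\la$ and $\rr-\la$ lie in $S$. As $\rr\in S$ was arbitrary, $S+\la=S$.
\end{proof}

\begin{lem}\label{sum}
If $B$ and $C$ are subgroups of $A$ with $\Lambda\cap B\subseteq H$ and $\Lambda\cap C\subseteq H$, then $\Lambda\cap(B+C)\subseteq H$.
\end{lem}

\begin{proof}
Let $\la=\uu+\vv\in\Lambda$ with $\uu\in B$ and $\vv\in C$. By hypothesis, each of $\uu,\vv,2\uu,2\vv$ lies in $S$ or in $H$. If $\uu\in H$, then $\vv=\la-\uu\in\Lambda$, so $\vv\in H$ and $\la\in H$. The case $\vv\in H$ is symmetric. So suppose that $\uu,\vv\in S$. One of the three decompositions
\[
2\la\;=\;2\uu+2\vv\;=\;(2\uu+\vv)+\vv\;=\;\uu+(\uu+2\vv)
\]
has both summands in $S$: the first if $2\uu,2\vv\in S$, the second if $2\uu\in H$, and the third if $2\vv\in H$. Lemma \ref{midpoint} gives $\la\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $i$ and choose $\q\in B_i\setminus\Lambda$. If $\la\in\Lambda\cap B_i$, then $\la\pm\q\in S$ because $\Lambda\cap B_i$ is a group, and so $\la\in H$ by Lemma \ref{midpoint}. Thus $\Lambda\cap B_i\subseteq H$ for all $i$. Applying Lemma \ref{sum} repeatedly to $A=B_1+\dots+B_r$, we get $\Lambda\subseteq H$. Hence $\Lambda=H$.
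\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $B_i=\ZZ\bb_i$. The subgroup $\Lambda$ has rank $r$ because it contains every $\rho_i\bb_i$.
\end{proof}

\begin{rem}
Only the case $\s=\zero$ of \eqref{net} was used. Both theorems therefore hold for every map with $W(\zero)=0$ that satisfies this part of the recurrence.
\end{rem}

\section{Proof of Theorem \ref{symmetry}}\label{secsym}

We continue to write $S=A\setminus\Lambda$. Three cosets of $\Lambda$ cannot cover $A$. Hence for all $\uu,\vv\in A$ there is a $\p$ with
\begin{equation}\label{three}
\p,\quad \p+\uu,\quad \p+\uu+\vv\ \in S .
\end{equation}
In particular, every element of $A$ is a difference of two elements of $S$.

Fix $\la\in\Lambda$, and for $\p\in S$ abbreviate $\delta(\la,\p)\in K^\times$ to $\delta(\p)$. Let $\ba,\bb,\bc,\bd\in S$ satisfy $\ba+\bb=\bc+\bd$. As in \cite[Lemma 4.1]{ABY}, we evaluate \eqref{net} at $(\p,\q,\rr,\s)=(-\bd,-\bb,\la,\ba+\bb)$. Since $W$ is odd, the result is
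\[
W(\la+\ba)W(\la+\bb)W(\bc)W(\bd)=W(\la+\bc)W(\la+\bd)W(\ba)W(\bb),
\]
that is, $\delta(\ba)/\delta(\bc)=\delta(\bd)/\delta(\bb)$. So $\delta(\ba)/\delta(\bc)$ depends only on $\ba-\bc$, and we call it $\chi(\la,\ba-\bc)$. With $\p$ as in \eqref{three},
\[
\chi(\la,\uu+\vv)=\frac{\delta(\p+\uu)}{\delta(\p)}\cdot\frac{\delta(\p+\uu+\vv)}{\delta(\p+\uu)}=\chi(\la,\uu)\chi(\la,\vv).
\]
Consequently $\delta(\ba)/\delta(\bc)=\chi(\la,\ba)/\chi(\la,\bc)$, so $\delta(\p)/\chi(\la,\p)$ takes one value $\xi(\la)$ on all of $S$. This proves the explicit formulas, and it proves \eqref{shift} for $\vv\in S$. For $\vv\in\Lambda$ both sides of \eqref{shift} vanish.

The representation \eqref{shift} is unique. Indeed, suppose that $W(\la+\vv)=c\,\theta(\vv)W(\vv)$ for all $\vv$, with a constant $c$ and a homomorphism $\theta:A\to K^\times$. Then $\theta(\ba-\bc)=\delta(\ba)/\delta(\bc)$ for $\ba,\bc\in S$, so $\theta=\chi(\la,\cdot)$ and $c=\xi(\la)$. We apply this to the following two consequences of \eqref{shift} and oddness:
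\begin{align*}
W(\la+\bmu+\vv)&=\xi(\la)\xi(\bmu)\chi(\la,\bmu)\cdot\chi(\la,\vv)\chi(\bmu,\vv)\cdot W(\vv),\\
W(-\la+\vv)&=-W(\la-\vv)=\xi(\la)\cdot\chi(\la,-\vv)\cdot W(\vv).
\end{align*}
The first gives (i) and (iii), and the second gives (iv). Exchanging $\la$ and $\bmu$ in (iii) gives (ii). Finally $\xi(\zero)=1$, so (iii) with $\bmu=-\la$ gives (v). \qed

\section{Proof of Theorem \ref{valuation}}\label{secval}

We keep the hypotheses of the theorem and write $P_i=(x_i,y_i)$. Then $x_i,y_i\in\OO$. All congruences are modulo $\pp$. The first lemma treats one point at a time.

\begin{lem}\label{rankone}
Fix $i$, and let $w_n$ be the image of $\psi_n(P_i)$ in $\OO/\pp$.
\begin{enumerate}[(1)]
\item If $P_i$ has singular reduction, then $w_n=0$ for all $n\ge2$.
\item Otherwise $\{n\in\ZZ: w_n=0\}$ is a proper subgroup of $\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $f_x(P_i)\equiv f_y(P_i)\equiv0$, so $w_2=w_3=0$ by \eqref{initial}. The terms of even index vanish because $\psi_2$ divides $\psi_{2n}$. The remaining terms vanish by \eqref{odd} and induction.

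(2) By Theorem \ref{stange} in rank one, $n\mapsto w_n$ is an elliptic net, and $w_1=1$. If it has no positive zero, then its zero set is $\{0\}$ by oddness. Otherwise let $\rho\ge2$ be its least positive zero. We claim that $w_{\rho+1}\ne0$.

If $\rho=2$, then $f_y(P_i)\equiv 0$, so $\psi_3(P_i)\equiv-f_x(P_i)^2\not\equiv0$. If $\rho=3$, then $w_4=-w_2^5\ne0$. If $\rho\ge4$ and $w_{\rho+1}=0$, then \eqref{net} at $(\p,\q,\rr,\s)=(\rho+1,\rho,\rho-1,-\rho-2)$ gives $w_{\rho-1}^2w_3=0$, contrary to the minimality of $\rho$. This proves the claim.

Since $2\rho=(\rho-1)+(\rho+1)$, Lemma \ref{midpoint} shows that the zero set is invariant under translation by $\rho$. It meets $\{0,\dots,\rho-1\}$ only in $0$, so it equals $\rho\ZZ$.
\end{proof}

The second lemma is standard. It allows us to reduce the whole net modulo $\pp$.

\begin{lem}\label{unit}
If $P_i$ has non-singular reduction and $j\ne i$, then $x_j-x_i$ is a unit of $\OO$.
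\end{lem}

\begin{proof}
Put $t=x_j-x_i\in\OO$. It is non-zero because $P_i\ne\pm P_j$. Let $m_\pm$ be the slope of the line through $P_i$ and $\pm P_j$. The addition formula gives
\[
m_\pm^2+a_1m_\pm=x(P_i\pm P_j)+x_i+x_j+a_2\in\OO,
\]
so $m_\pm\in\OO$. Suppose that $t\in\pp$. Then $f_y(P_i)=-(m_++m_-+a_1)t\equiv0$. Expanding $f(x_i+t,y_i+m_+t)=0$ in powers of $t$ and dividing by $t$ gives $f_x(P_i)+m_+f_y(P_i)\equiv0$. Thus $P_i$ has singular reduction, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valuation}]
Suppose that some $P_i$ has singular reduction. Lemma \ref{rankone}(1) gives (a) and (b). It also gives (c) and (d) with $\vv=2\ee_i$, since $\Phi_{2\ee_i}(\PP)=x_i\psi_2(P_i)^2-\psi_3(P_i)$ by \eqref{Phi}.

Suppose now that no $P_i$ has singular reduction. By Theorem \ref{stange} and Lemma \ref{unit}, every $\Psi_\vv(\PP)$ lies in $\OO$, and $W(\vv)=\Psi_\vv(\PP)\bmod\pp$ is an elliptic net. Lemma \ref{rankone}(2) lets us apply Theorem \ref{general} with $B_i=\ZZ\ee_i$, so the zero set $\Lambda$ of $W$ is a group. It contains no $\ee_i$, because $\psi_1=1$. Hence $\vv\pm\ee_i\notin\Lambda$ whenever $\vv\in\Lambda$. This rules out (c), and with it (a) and (b). It also rules out (d), since for $\vv\in\Lambda$ formula \eqref{Phi} gives
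\[
\Phi_\vv(\PP)\equiv-\Psi_{\vv+\ee_1}(\PP)\Psi_{\vv-\ee_1}(\PP)\not\equiv0 .\qedhere
\]
\end{proof}

\begin{rem}
If $\OO/\pp$ is infinite, the subgroup in Lemma \ref{rankone}(2) can be $\{0\}$. The reduced net then has no rank of apparition along $\ee_i$. This is why we applied Theorem \ref{general} rather than Theorem \ref{main}.
\end{rem}

\begin{exam}
The word ``proper'' cannot be dropped from Theorem \ref{general}. For a point with singular reduction, the net $n\mapsto w_n$ is non-zero only at $\pm1$. Its zero set contains $2\ZZ$ and $3\ZZ$, whose sum is $\ZZ$, but it is not a subgroup.
\end{exam}

\end{document}
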